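\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\title{Liftings of Menon difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every relative difference set is a lifting of an ordinary difference set. The only nontrivial difference sets known to admit liftings have the parameters of complements of Singer difference sets. Pott asked whether there are others, and in 1995 Arasu, Jungnickel, Ma and Pott conjectured that there are none when the forbidden subgroup is a direct factor of order $2$. We disprove the conjecture with a $(64,2,36,10)$ relative difference set in the direct product of a Suzuki $2$-group and $\ZZ_2$. We then answer Pott's question with an infinite family: for every sufficiently large odd $r$, a Menon difference set in $\ZZ_4^r$ lifts to a central extension by $\ZZ_2$. The groups containing our liftings are nonabelian. The proofs use McFarland's hyperplane construction, anticommuting group elements, quadratic forms over $\FF_2$, and the Blow-up Lemma.
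\end{abstract}

\maketitle

\section{Introduction}

Many highly regular configurations, among them affine planes, Hadamard matrices and sequences with ideal correlation, can be obtained by translating a single subset of a group. The subsets that arise in this way were studied systematically by Elliott and Butson \cite{EB}.

\begin{defn}
Let $G$ be a group of order $mn$ with a normal subgroup $N$ of order $n$. A $k$-subset $R\subseteq G$ is an \emph{$(m,n,k,\lambda)$ relative difference set} with forbidden subgroup $N$, if the quotients $gh^{-1}$ of distinct $g,h\in R$ avoid $N$ and cover every element of $G\setminus N$ exactly $\lambda$ times. It is called \emph{splitting} if $G=H\times N$ for some subgroup $H$.
\end{defn}

The image of $R$ in $G/N$ is an ordinary $(m,k,n\lambda)$ difference set $D$, and for $n>1$ we call $R$ a \emph{lifting} of $D$. Liftings of the trivial difference sets with $k=m$ or $k=m-1$ are plentiful. In the nontrivial range $1<k<m-1$, all known examples lie above difference sets with the \emph{classical parameters}
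\begin{equation}\label{classical}
\left(\frac{q^d-1}{q-1},\ q^{d-1},\ q^{d-2}(q-1)\right),
\end{equation}
which are those of the complements of Singer difference sets. For these parameters, the possible values of $n$ in cyclic groups were determined in \cite{ADJP,ADLM}.

Arasu, Jungnickel, Ma and Pott \cite{AJMP} investigated splitting liftings with $n=2$ for the other known families. They excluded Singer, Paley and twin prime power difference sets, as well as those of McFarland and Spence type with a few possible exceptions, and proposed the following.

\begin{conj}[\cite{AJMP}]\label{mainconj}
If a nontrivial difference set in a group $H$ has a lifting to $H\times\ZZ_2$, then it has the parameters \eqref{classical} with $d$ odd.
\end{conj}

Pott \cite{Pott,PottSurvey} asked more generally whether any nontrivial difference set with parameters other than \eqref{classical} admits a lifting. The most recent work that we know of is due to Gordon \cite{Gordon}, who records the question as open; he examined the known cyclic difference sets with $k\le256$, settled all but four parameter sets, and found no such lifting. A lifting with $n=2$ yields a balanced weighing matrix, that is, a signing of the incidence matrix of a symmetric design whose rows are orthogonal \cite{Jungnickel}. If no group action is required, some signings with nonclassical parameters are known; see \cite{KPS}.

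We will be concerned with \emph{Menon} (or Hadamard) difference sets, whose parameters are
\[(4u^2,\ 2u^2\pm u,\ u^2\pm u),\qquad u>1.\]
These are never classical, since the first two entries of \eqref{classical} are coprime. A splitting lifting with $n=2$ forces $k$ to be a square, which for Menon parameters leads to a Pell equation \cite{AJMP}; the smallest solution is $u=4$, $k=36$. We prove the existence of the following relative difference sets:
\begin{enumerate}
\item A splitting one with parameters $(64,2,36,10)$. Thus Conjecture \ref{mainconj} is false (Theorem \ref{split}).
\item One with parameters $(4u^2,2,2u^2+u,\frac12(u^2+u))$ for every sufficiently large power $u$ of $4$, lying above a difference set in an abelian group. Thus Pott's question has a positive answer for infinitely many parameters (Theorem \ref{family}).
\item Two with parameters $(64,2,28,6)$ and $(1024,2,496,120)$, lying above quadrics in elementary abelian groups (Theorem \ref{quadrics}).
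\end{enumerate}
In all three cases $G$ is nonabelian, and in case (1) we show that this is unavoidable. The conjecture and the question remain open if $G$ is required to be abelian, and in particular for the cyclic groups considered in \cite{Gordon}.

The difference sets in (1) and (2) come from the construction of McFarland \cite{McFarland}, in the form given by Dillon \cite{Dillon} for groups with a large central subgroup. We lift them by using anticommutation to cancel cross terms, a device familiar from orthogonal designs \cite{GS} and from Craigen's signed groups \cite{Craigen}. For (2), this leads to a packing problem, which we solve with the Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}. For (3), we use Paley's conference matrices \cite{Paley}. No computer calculation is involved.

Section \ref{background} collects the facts on character sums and graphs that are needed later. Section \ref{method} gives a sufficient condition for a lifting, and Section \ref{splitting} applies it to direct products. The packing problem is solved in Section \ref{packing}, and the infinite family is constructed in Section \ref{beyond}. The two examples in (3) are treated in the appendix.

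\section{Basic background}\label{background}

\subsection{Notation}
A subset of a group $G$ is identified with the sum of its elements in $\ZZ[G]$, and $A\mapsto A^{(-1)}$ is the linear extension of $g\mapsto g^{-1}$. In this notation, $R$ is a relative difference set precisely when
\begin{equation}\label{rds}
RR^{(-1)}=k+\lambda(G-N).
\end{equation}

We denote by $V$ a vector space of dimension $r$ over $\FF_2$, with a nondegenerate symmetric bilinear form $\eta\cdot y$, and we put $M=2^r$. It will be either the field $\FF_{2^r}$ with $\eta\cdot y=\Tr(\eta y)$, or $\FF_2^r$ with the usual dot product. In the latter case $e_1,\dotsc,e_r$ is the standard basis and $\one=e_1+\dotsb+e_r$. The Fourier transform of a function $f$ defined on a subset $C\subseteq V$ is
\[\hat f(\eta)=\sum_{y\in C}f(y)(-1)^{\eta\cdot y},\qquad \eta\in V.\]
All implied constants are absolute.

\subsection{Quadratic forms and character sums}
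The first lemma describes the spectrum of the standard quadratic bent function \cite{Rothaus}, placed on an affine subspace.

\begin{lemma}\label{signs}
Let $K\subseteq L$ be subspaces of $V$ with $\dim L-\dim K$ even. Let $C$ be a coset of $K^\perp$ and $S$ a coset of $L$. Then there is $f:C\to\{\pm1\}$ such that
\[\hat f(\eta)^2=\begin{cases}M|C|/|S|,&\text{if }\eta\in S,\\ 0,&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
Translating $f$ only changes the signs of $\hat f$, so we may take $C=K^\perp$. Let $b_1,\dotsc,b_{2j}$ be a basis of $L$ modulo $K$, let $s\in S$, and put
\[f(y)=(-1)^{s\cdot y+(b_1\cdot y)(b_2\cdot y)+\dotsb+(b_{2j-1}\cdot y)(b_{2j}\cdot y)}.\]
The forms $b_i\cdot y$ are coordinates on $K^\perp/L^\perp$. If $\eta+s\notin L$, every coset of $L^\perp$ contributes zero to $\hat f(\eta)$. Otherwise $\hat f(\eta)=\pm2^j|L^\perp|$, whose square is $M^2/(|K||L|)=M|C|/|S|$.
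\end{proof}

For $V=\FF_2^r$ with $r$ odd, we define
\begin{equation}\label{forms}
Q(x)=\sum_{i<j}x_ix_j,\qquad B(x,x')=Q(x+x')+Q(x)+Q(x')=x\cdot Jx',
\end{equation}
where $Jx=x+(\one\cdot x)\one$. The kernel of $J$ is $\{0,\one\}$.

\begin{lemma}\label{count}
Let $\phi:V\to\FF_2$ differ from $Q$ by an affine function. The number of solutions of $\phi(x)=1$ in an affine subspace of codimension $c$ is $M/2^{c+1}+O(\sqrt M)$.
\end{lemma}

\begin{proof}
For every such $\phi$ we have
\[\Bigl(\sum_x(-1)^{\phi(x)}\Bigr)^2\le\sum_{d\in V}\Bigl|\sum_x(-1)^{x\cdot Jd}\Bigr|=2M.\]
The result follows by expanding the indicator function of the affine subspace into characters.
\end{proof}

The next inequality is a form of Lindsey's lemma.

\begin{lemma}\label{lindsey}
Let $A,A'$ be finite sets, let $\sigma:A\to V$ be injective, and let $\tau:A'\to V$ have fibers of size at most $c$. For arbitrary signs $\eps_a,\eps'_b$,
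\[\Bigl|\sum_{a\in A}\sum_{b\in A'}\eps_a\eps'_b(-1)^{\sigma(a)\cdot\tau(b)}\Bigr|\le\sqrt{cM|A||A'|}.\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and Parseval, the square of the left hand side is at most
\[|A|\sum_{\eta\in V}\Bigl(\sum_b\eps'_b(-1)^{\eta\cdot\tau(b)}\Bigr)^2=|A|M\sum_{y\in V}\Bigl(\sum_{\tau(b)=y}\eps'_b\Bigr)^2\le cM|A||A'|.\qedhere\]
\end{proof}

\subsection{The Blow-up Lemma}
The \emph{density} of a pair $(A,A')$ of disjoint vertex sets in a graph is the number of edges between them, divided by $|A||A'|$. A pair $(P,P')$ is \emph{$\eps$-regular} if its density is within $\eps$ of that of $(A,A')$, whenever $A\subseteq P$, $A'\subseteq P'$, $|A|>\eps|P|$ and $|A'|>\eps|P'|$. We need the following special case of the Blow-up Lemma.

\begin{thm}[\cite{KSS}]\label{blowup}
For every $\delta>0$ there is $\eps>0$ with the following property. Suppose that the vertex set of a graph is divided into four parts of equal size $\nu$, that every pair of parts is $\eps$-regular, and that every vertex has more than $\delta\nu$ neighbors in each of the other three parts. Then the vertex set can be partitioned into cliques, each having one vertex in every part.
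\end{thm}

\section{The anticommutation method}\label{method}

Let $r\ge2$. In this section $G$ is a group with a central elementary abelian subgroup $Z=Y\times N$, where $N=\langle z\rangle$ has order $2$, and both $Y$ and $G/Z$ are identified with $V$. We write $h_y$ for the element of $Y$ corresponding to $y$, and choose a representative $g_x$ of the coset of $Z$ corresponding to $x$.

The characters of $Z$ that are nontrivial on $N$ are given by $\chi_\eta(h_yz^t)=(-1)^{\eta\cdot y+t}$ for $\eta\in V$. All elements of $g_xZ$ have the same square, which lies in $Z$, so we may define $Q_\eta:V\to\FF_2$ by
\[\chi_\eta(g_x^2)=(-1)^{Q_\eta(x)}.\]
Given a bijection $\pi:V\to V$ and functions $f_x:\pi(x)^\perp\to\{\pm1\}$, we form the set
\begin{equation}\label{defR}
R=\sum_{x\in V}g_xR_x,\qquad R_x=\sum_{y\in\pi(x)^\perp}h_yz^{(1-f_x(y))/2}.
\end{equation}
Its image in $G/N$ consists of one translate of each hyperplane of $Y$ and one full coset of $Y$; this is the complement of a McFarland difference set.

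\begin{prop}\label{criterion}
Put $k=M(M+1)/2$ and $\lambda=M(M+2)/8$. Suppose that for every $\eta\in V$:
\begin{enumerate}
\item[(a)] $\sum_{x\in V}\hat f_x(\eta)^2=k$;
\item[(b)] $Q_\eta(x+x')=1$ whenever $x\ne x'$ and $\hat f_x(\eta)\hat f_{x'}(\eta)\ne0$.
\end{enumerate}
Then $R$ is an $(M^2,2,k,\lambda)$ relative difference set in $G$ with forbidden subgroup $N$.
\end{prop}

\begin{proof}
Each $R_x$ is central and equal to $R_x^{(-1)}$, hence
\[RR^{(-1)}=\sum_{x,x'}g_xg_{x'}^{-1}R_xR_{x'}.\]
It suffices to verify \eqref{rds} after multiplication by the idempotent $E\in\QQ[Z]$ of each character $\chi$ of $Z$. Note that $k-2\lambda=M^2/4$.

First let $\chi=\chi_\eta$, so that $R_xE=\hat f_x(\eta)E$. For $x\ne x'$ and $g=g_xg_{x'}^{-1}$, the terms indexed by $(x,x')$ and $(x',x)$ add up to
\[\hat f_x(\eta)\hat f_{x'}(\eta)(g+g^{-1})E=\hat f_x(\eta)\hat f_{x'}(\eta)\bigl(1+(-1)^{Q_\eta(x+x')}\bigr)gE,\]
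which vanishes by (b). The remaining terms add up to $kE$ by (a). This agrees with \eqref{rds}, since $GE=NE=0$.

Next let $\chi(h_yz^t)=(-1)^{\eta\cdot y}$ with $\eta\ne0$. Then $\chi(R_x)=M/2$ for the unique $x$ with $\pi(x)=\eta$, and $\chi(R_x)=0$ otherwise. As $GE=0$ and $NE=2E$, both sides of \eqref{rds} become $\frac14M^2E$.

Finally, the trivial character amounts to projecting onto $\overline G=G/Z$. The image of $R$ is $\frac M2(\overline G+g)$ for some $g\in\overline G$, so the left hand side of \eqref{rds} becomes $\frac14M^2(1+(M+2)\overline G)$. The right hand side becomes $k-2\lambda+2M\lambda\overline G$, which is the same element.
\end{proof}

\begin{rem}
Neither condition involves the signs of the numbers $\hat f_x(\eta)$. For this reason, the functions $f_x$ can be chosen independently of each other.
\end{rem}

\section{The splitting case}\label{splitting}

Let $H$ be the set $\FF_8\times\FF_8$ with the multiplication
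\[(x,y)(x',y')=(x+x',\ y+y'+x^2x').\]
This is a Suzuki $2$-group of order $64$ \cite{Higman}.

\begin{thm}\label{split}
The group $H\times\ZZ_2$ contains a $(64,2,36,10)$ relative difference set whose forbidden subgroup is the factor $\ZZ_2$.
\end{thm}

\begin{proof}
We use Section \ref{method} with $V=\FF_8$, $g_x=(x,0)$ and $h_y=(0,y)$. Since $g_x^2=(0,x^3)$, we have $Q_\eta(x)=\Tr(\eta x^3)$. Let $\alpha^3=\alpha+1$. Then $\alpha^3,\alpha^5,\alpha^6$ have trace $1$, and
\[\alpha+\alpha^2=\alpha^3+\alpha^6=\alpha^4.\]
Put $\pi(0)=0$, and let $f_0$ be equal to $-1$ at $0$ and to $1$ elsewhere. For $x\ne0$ put
\[\pi(x)=\alpha^4x^{-3},\qquad f_x(y)=(-1)^{\Tr(\alpha^3x^{-3}y)}.\]
The map $\pi$ is bijective, as $\gcd(3,7)=1$. We have $\hat f_0(0)=6$, and $\hat f_0(\eta)=-2$ for $\eta\ne0$. For $x\ne0$, we have $\hat f_x(\eta)=4$ if $\eta x^3\in\{\alpha^3,\alpha^6\}$, and $\hat f_x(\eta)=0$ otherwise.

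At $\eta=0$ only $\hat f_0$ is nonzero, so both conditions of Proposition \ref{criterion} hold. If $\eta\ne0$, write $\eta=t^{-3}$. The transforms that do not vanish at $\eta$ are those with $x\in\{0,\alpha t,\alpha^2t\}$, and their squares add up to $4+16+16=36$. The pairwise sums of these three elements are $\alpha t,\alpha^2t,\alpha^4t$, where $Q_\eta$ takes the values $\Tr(\alpha^3),\Tr(\alpha^6),\Tr(\alpha^5)$, all equal to $1$. Proposition \ref{criterion} now applies.
\end{proof}

Turyn's self-conjugacy argument \cite{Turyn} shows that $H$ cannot be replaced by an abelian group.

\begin{prop}
There is no splitting $(64,2,36,10)$ relative difference set in an abelian group.
\end{prop}

\begin{proof}
Suppose that $R\subseteq A\times\langle z\rangle$ is such a set, lying above the $(64,36,20)$ difference set $D\subseteq A$. Turyn's exponent bound \cite{Turyn} states that an abelian group of order $2^{2d+2}$ with a Menon difference set has exponent at most $2^{d+2}$. So $A$ has exponent at most $16$, and its fourth powers lie in some subgroup $K$ of order $4$.

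Let $W=\sum_cw_cc\in\ZZ[A/K]$ be the image of $R$ under $z\mapsto-1$; then $WW^{(-1)}=36$. Every character value of $W$ is a Gaussian integer of norm $36$, hence a multiple of $3$. By Fourier inversion, $3\mid w_c$ for all $c$. As $|w_c|\le4$ and $\sum w_c^2=36$, four of the $w_c$ are $\pm3$ and the rest vanish.

The numbers $d_c=|D\cap c|$ satisfy $|w_c|\le d_c\le4$ and $d_c\equiv w_c\bmod2$. Thus four of them equal $3$, and the others lie in $\{0,2,4\}$. From $\sum d_c=36$ and $\sum d_c^2=36+3\cdot20$ we get
\[\sum_c(d_c-2)^2=16,\qquad \sum_c(d_c-2)=4.\]
By the first equation, exactly three of the numbers $d_c-2$ are $\pm2$. By the second these three add up to zero, which is impossible.
\end{proof}

\section{Structural results on lines and fillings}\label{packing}

In this section and the next, $r\ge37$ is odd and $V=\FF_2^r$. We work in the group $G_r$ consisting of the set $\ZZ_4^r\times\ZZ_2$ with the multiplication
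\[(a,t)(b,t')=\Bigl(a+b,\ t+t'+\sum_{i<j}a_ib_j\Bigr).\]
It has the form required in Section \ref{method}, with $h_y=(2y,0)$ and $z=(0,1)$, and $G_r/N\cong\ZZ_4^r$. In the notation of \eqref{forms},
\[Q_\eta(x)=Q(x)+\eta\cdot x,\]
so that every $Q_\eta$ has polar form $B$. We put
\[U=\langle e_{r-4},\dotsc,e_r\rangle,\qquad X=V\setminus\{e_1,\dotsc,e_{32}\},\qquad V_t=\{\eta:\eta_r=t\}\quad(t=0,1).\]
Finally, $a_0=e_1$, $a_1=e_2$, and $a(\eta)=a_t$ for $\eta\in V_t$.

Our plan is to meet condition (a) of Proposition \ref{criterion} at each $\eta\notin U$ in the form $k=M/2+M^2/4+M^2/4$, where the first term comes from $a(\eta)$ and the others from two elements of $X$. The next definition records what (b) demands of these elements.

A \emph{line} is a set of three nonzero vectors with sum zero. We always list it as $\ell=(\ell_1,\ell_2,\ell_3)$ with $\ell_1\in V_0$ and $\ell_2,\ell_3\in V_t$, and call $t$ its \emph{type}. The letters $h,i,j$ will stand for $1,2,3$ in some order.

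\begin{defn}
A vector $x$ \emph{fits} $(\ell,i)$ if $Q_\eta(x+a(\eta))=1$ for both $\eta=\ell_j$ and $\eta=\ell_h$. A \emph{filling} of $\ell$ is a triple $(v_1,v_2,v_3)$ such that each $v_i$ fits $(\ell,i)$, and
\begin{equation}\label{pair}
B\bigl(v_i+a(\ell_h),\ v_j+a(\ell_h)\bigr)=1\qquad\text{whenever }\{h,i,j\}=\{1,2,3\}.
\end{equation}
\end{defn}

Since $B$ is alternating, the entries of a filling are distinct. The goal of this section is the following.

\begin{prop}\label{fill}
For every sufficiently large odd $r$, there are a partition of $V\setminus U$ into lines and a filling of each of these lines, such that the fillings partition $X$.
\end{prop}

We start with a standard construction of partial spreads; cf.\ \cite{Beutelspacher}.

\begin{lemma}\label{lines}
Let $p_1,p_1',\dotsc,p_4,p_4'$ be linearly independent modulo $U$. There is a partition of $V\setminus U$ into lines that includes the four lines $\{p_s,p_s',p_s+p_s'\}$.
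\end{lemma}

\begin{proof}
As $r-5$ is even, the given vectors extend to a basis $p_s,p_s'$ ($1\le s\le\frac{r-5}2$) of a complement of $U$. Let $W_0=U$ and $W_s=W_{s-1}+\langle p_s,p_s'\rangle$. Identify $W_{s-1}$ with the additive group of a field, and choose $\theta\ne0,1$ in that field. The lines
\[\{p_s+w,\ p_s'+\theta w,\ p_s+p_s'+(1+\theta)w\},\qquad w\in W_{s-1},\]
partition $W_s\setminus W_{s-1}$, and $w=0$ gives the prescribed line.
\end{proof}

The sum of the two equations expressing that $x$ fits $(\ell,i)$ is an affine equation in $x$. Its linear part is $w_i(\ell)\cdot x$, where
\[w_i(\ell)=\ell_i+J\bigl(a(\ell_j)+a(\ell_h)\bigr)=\begin{cases}\ell_i,&\text{if }\ell_i\in V_0,\\ \ell_i+e_1+e_2,&\text{if }\ell_i\in V_1.\end{cases}\]
In either case $w_i(\ell)\ne0$, so Lemma \ref{count} gives
\begin{equation}\label{linedegree}
\#\{x\in V:x\text{ fits }(\ell,i)\}=M/4+O(\sqrt M).
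\end{equation}

\begin{lemma}\label{regular}
Let $A,A'\subseteq V$, $a\in V$, $i\in\{1,2,3\}$, and let $\LL$ be a set of pairwise disjoint lines of the same type. Then
\begin{align}
\Bigl|\#\{(\ell,x)\in\LL\times A:x\text{ fits }(\ell,i)\}-\tfrac14|\LL||A|\Bigr|&\le\sqrt{M|\LL||A|},\label{reg1}\\
\Bigl|\#\{(x,x')\in A\times A':B(x+a,x'+a)=1\}-\tfrac12|A||A'|\Bigr|&\le\sqrt{M|A||A'|}.\label{reg2}
\end{align}
\end{lemma}

\begin{proof}
The indicator of the first condition is $\frac14(1-s_j-s_h+s_js_h)$, where $s_j=(-1)^{Q_{\ell_j}(x+a(\ell_j))}$. As the type is fixed, $a(\ell_j)$ and $a(\ell_h)$ do not depend on $\ell$. Hence, up to a sign depending only on $\ell$ and one depending only on $x$, the terms $s_j$, $s_h$, $s_js_h$ equal $(-1)^{\ell_j\cdot x}$, $(-1)^{\ell_h\cdot x}$, $(-1)^{\ell_i\cdot x}$, respectively. Each of the maps $\ell\mapsto\ell_1,\ell_2,\ell_3$ is injective on $\LL$, so \eqref{reg1} follows from Lemma \ref{lindsey} with $c=1$. The indicator of the second condition is $\frac12(1-(-1)^{(x+a)\cdot J(x'+a)})$, and the same lemma applies with $c=2$.
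\end{proof}

\begin{lemma}\label{complete}
Suppose that $x$ fits $(\ell,i)$, and that
\begin{equation}\label{generic}
J(x+a(\ell_h))\notin\{0,w_j(\ell)\},\qquad J(x+a(\ell_j))\notin\{0,w_h(\ell)\}.
\end{equation}
Then $\ell$ has $M^2/128+O(M^{3/2})$ fillings with $v_i=x$.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of vectors $v$ that fit $(\ell,j)$ and satisfy $B(x+a(\ell_h),v+a(\ell_h))=1$. It is defined by one quadratic equation as in Lemma \ref{count} and two affine equations, whose linear parts are independent by \eqref{generic}. Thus $|A_j|=M/8+O(\sqrt M)$, and the same holds for the analogous set $A_h$. Only the instance of \eqref{pair} relating $v_j\in A_j$ to $v_h\in A_h$ is left, and its solutions are counted by \eqref{reg2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fill}]
We first choose the lines, then place a bounded number of exceptional vectors one at a time, and finally apply Theorem \ref{blowup} to the rest.

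\smallskip
\emph{Step 1: the lines.} Call the four vectors $a_0+\one$, $a_1+\one$, $a_0+e_r$, $a_1+e_r$ \emph{singular}. For each singular $x$ there is $t$ such that $s=x+a_t$ equals $e_1+e_2+\one$ or $e_1+e_2+e_r$. In particular, $s\notin\{0,\one,e_r\}$. Therefore $Js\ne0$, and the set $\{\eta\in V_t:Q_\eta(s)=1\}$ has $M/4$ elements. Choose $p,p'$ in this set, both different from $Js$ and $Js+e_1+e_2$. We can make these choices successively for the four singular vectors, so that the eight chosen vectors are independent modulo $U$. The line $\ell=(p+p',p,p')$ has type $t$, the vector $x$ fits $(\ell,1)$, and \eqref{generic} holds. We reserve this line for $x$.

By Lemma \ref{lines}, the four reserved lines belong to a partition of $V\setminus U$, which we now fix. Let $\LL_t$ be the set of its lines of type $t$. Counting the points of $V_1\setminus U$, we find
\[|\LL_1|=\frac{M-32}4,\qquad|\LL_0|=\frac{M-32}{12}.\]

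\smallskip
\emph{Step 2: the exceptional vectors.} Call $x\in X$ \emph{poor} if, for some $t$ and $i$, it fits $(\ell,i)$ for fewer than $|\LL_t|/8$ lines $\ell\in\LL_t$. If $A$ is the set of such $x$ for one pair $(t,i)$, then \eqref{reg1} gives $|\LL_t||A|/8\le\sqrt{M|\LL_t||A|}$, or $|A|\le64M/|\LL_t|$. Hence there are $O(1)$ poor vectors.

Let $x\in X$ be nonsingular. Then $x+a_t\notin\{0,\one,e_r\}$ for both values of $t$, so the set
\[\Omega_x=\{\eta\in V:Q_\eta(x+a(\eta))=1\}\]
has exactly $M/2$ elements. If $b$ lines of the partition meet $\Omega_x$ in at least two points, then $(M-32)/3+2b\ge M/2-32$, whence $b\ge M/12-16$. For each of these lines, $x$ fits $(\ell,i)$ for some $i$. Moreover, the two vectors $J(x+a_t)$ are nonzero, so \eqref{generic} can fail only if $\ell$ contains one of the vectors $J(x+a_t)$ or $J(x+a_t)+e_1+e_2$. This excludes at most four lines.

Consequently, we can assign distinct lines to all singular or poor vectors, using the reserved lines for the singular ones, so that Lemma \ref{complete} applies in each case. Of the fillings counted by that lemma, only $O(M)$ have one of their other two entries in a given set of bounded size. So, for large $M$, we can successively choose pairwise disjoint fillings of these lines inside $X$, each containing the vector to which the line was assigned and no other singular or poor vector. Remove these $O(1)$ lines and fillings, and denote what is left by $\LL'_0,\LL'_1$ and $X'$. Then $|X'|=3|\LL'_0|+3|\LL'_1|$.

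\smallskip
\emph{Step 3: the remaining vectors.} Partition $X'$ uniformly at random into six sets $X_{t,i}$, where $t\in\{0,1\}$, $i\in\{1,2,3\}$ and $|X_{t,i}|=|\LL'_t|$. For each $t$ define a graph $\Gamma_t$ with parts $\LL'_t,X_{t,1},X_{t,2},X_{t,3}$. A line $\ell$ is joined to $x\in X_{t,i}$ if $x$ fits $(\ell,i)$, and $v_i\in X_{t,i}$ is joined to $v_j\in X_{t,j}$ if they satisfy \eqref{pair}. The second rule makes sense because $a(\ell_h)$ depends only on $t$ and $h$. A clique meeting all four parts is the same thing as a line together with a filling drawn from these parts.

We check the hypotheses of Theorem \ref{blowup} with $\delta=1/10$. Every part has size at least $M/13$, so by Lemma \ref{regular} all pairs of parts are $\eps$-regular once $M$ is large. A vector $x\in X_{t,i}$ is not poor, so it has at least $|\LL_t|/8-O(1)>|\LL_t'|/10$ neighbors in $\LL'_t$. It is not singular either, so for $a\in\{a_0,a_1\}$ the equation $B(x+a,x'+a)=1$ holds for a proportion $\frac12+o(1)$ of the vectors $x'\in X'$. By \eqref{linedegree}, a proportion $\frac14+o(1)$ of the vectors in $X'$ fit any given $(\ell,i)$.

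Hoeffding's inequality for sampling without replacement \cite{Hoeffding} states that the proportion of a fixed set in a random sample of size $\nu$ falls short of its mean by $\gamma$ or more with probability at most $e^{-2\gamma^2\nu}$. Hence each of the $O(M)$ proportions just mentioned drops to $1/10$ or below in a given $X_{t,i}$ with probability exponentially small in $M$. For large $M$ there is a partition for which none of them does. Applying Theorem \ref{blowup} to $\Gamma_0$ and $\Gamma_1$, we obtain fillings of all remaining lines, and these partition $X'$.
\end{proof}

\section{Beyond direct products}\label{beyond}

It remains to choose the functions attached to $e_1,\dotsc,e_{32}$. They have to supply the term $M/2$ at every $\eta\notin U$, and the whole sum $k$ at the $32$ points of $U$.

\begin{thm}\label{family}
Let $r$ be odd and sufficiently large, and put $u=2^{r-1}$. Then $G_r$ contains a relative difference set with parameters
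\[\Bigl(4u^2,\ 2,\ 2u^2+u,\ \frac{u^2+u}2\Bigr).\]
It is a lifting of a Menon difference set in $\ZZ_4^r$.
\end{thm}

\begin{proof}
Take lines and fillings as in Proposition \ref{fill}. If $(v_1,v_2,v_3)$ is the filling of $\ell$, we put
\[\pi(v_i)=\ell_i,\qquad f_{v_i}(y)=(-1)^{\ell_j\cdot y}\quad(y\in\ell_i^\perp);\]
both choices of $j\ne i$ give the same function. Then $\pi$ maps $X$ bijectively onto $V\setminus U$, and $\hat f_{v_i}$ equals $M/2$ at $\ell_j$ and $\ell_h$ and vanishes elsewhere.

Write $d_s=e_{r-5+s}$ for $1\le s\le5$, and let $L=\langle d_1,d_2,d_3\rangle$. Thus $U$ is the disjoint union of $L$, $d_4+L$ and $U\cap V_1$. Let $\pi$ send $e_1,\dotsc,e_5$ to $d_1,d_2,0,d_3,d_1+d_3$, in this order, and send $e_6,\dotsc,e_{32}$ bijectively to the other $27$ elements of $U$.

Each of the hyperplanes $d_1^\perp$ and $d_2^\perp$ is a union of two cosets of $\langle d_1,d_2\rangle^\perp$, and we define $f_{a_0}$ and $f_{a_1}$ separately on the two cosets. All functions are supplied by Lemma \ref{signs}, with the following data.
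\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c|c}
x&K&|C|&S&M|C|/|S|\\\hline
a_t,\text{ first coset}&\langle d_1,d_2\rangle&M/4&V_t&M/2\\
a_t,\text{ second coset}&\langle d_1,d_2\rangle&M/4&U\cap V_{1-t}&M^2/64\\
e_3&\{0\}&M&U\cap V_1&M^2/16\\
e_4&\langle d_3\rangle&M/2&L&M^2/16\\
e_5&\langle d_1+d_3\rangle&M/2&d_4+L&M^2/16\\
e_6,\dotsc,e_{32}&\langle\pi(x)\rangle&M/2&U&M^2/64
\end{array}
\]
In every row, $K$ lies in the direction space of $S$, with codimension $r-3,2,4,2,2,4$, respectively, so the lemma applies. The two sets $S$ belonging to $a_t$ are disjoint, so the last column gives $\hat f_{a_t}(\eta)^2$ on each of them. We now verify the conditions of Proposition \ref{criterion}.

Let $\eta\in U\cap V_t$. No element of $X$ contributes to (a). The vector $a_t$ contributes $M/2$, each of the $28$ vectors $a_{1-t},e_6,\dotsc,e_{32}$ contributes $M^2/64$, and exactly one of $e_3,e_4,e_5$ contributes $M^2/16$. The total is $M/2+M^2/2=k$. The first $32$ coordinates of $\eta$ vanish, so for distinct $s,s'\le32$ we have $Q_\eta(e_s+e_{s'})=Q(e_s+e_{s'})=1$, which is (b).

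Let $\eta\notin U$, say $\eta=\ell_h$. The transforms that do not vanish at $\eta$ are those indexed by $a=a(\eta)$, $v_i$ and $v_j$, and their squares add up to $M/2+M^2/4+M^2/4=k$. By the definition of a filling, $Q_\eta(v_i+a)=Q_\eta(v_j+a)=1$, and
\[Q_\eta(v_i+v_j)=Q_\eta(v_i+a)+Q_\eta(v_j+a)+B(v_i+a,v_j+a)=1.\]
So (a) and (b) hold here as well. Since $M=2u$, Proposition \ref{criterion} yields the stated parameters.
\end{proof}

\begin{rem}
For odd $r>3$ the number $k=2^{r-1}(2^r+1)$ is not a square, so no relative difference set with these parameters is splitting. We have not estimated how large $r$ has to be.
\end{rem}

\appendix
\section{Liftings of two small quadrics}

Here we show that the Menon parameters with $k=2u^2-u$ also occur below relative difference sets. Let $F=\FF_{2^r}$, and let $(\delta_t)_{t\in F}$ be the standard basis of $\RR^F$. The $4^r$ matrices defined by
\[P(a,b)\delta_t=(-1)^{\Tr(bt)}\delta_{t+a},\qquad a,b\in F,\]
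are orthogonal and linearly independent. Together with their negatives, they form an extraspecial group $E_r$ of order $2^{2r+1}$, with center $N=\{\pm I\}$ and $E_r/N\cong F\times F$. As $\Tr(ab)$ is a nondegenerate quadratic form, $D=\{(a,b):\Tr(ab)=1\}$ is a $(4u^2,2u^2-u,u^2-u)$ difference set with $u=2^{r-1}$.

\begin{thm}\label{quadrics}
For $r=3$ and $r=5$, the set $D$ lifts to $E_r$. Hence there are relative difference sets with parameters $(64,2,28,6)$ and $(1024,2,496,120)$.
\end{thm}

\begin{proof}
In both cases $p=2^r-1$ is a prime congruent to $7\bmod8$. Let $\alpha$ be a generator of $F^\times$ with $\alpha^3=\alpha+1$ or $\alpha^5=\alpha^2+1$, respectively, and let $\psi(\alpha^j)$ be the Legendre symbol $(\frac jp)$. Then $\psi(1/y)=-\psi(y)$ and $\psi(y^2)=\psi(y)$. For a sign $\sigma$ to be chosen below, define $\phi:F\to\{\pm1\}$ by
\[\phi(0)=\sigma,\qquad\phi(1)=-\sigma,\qquad\phi(s)=\psi(1+1/s)\quad(s\ne0,1).\]
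It satisfies $\phi(s+1)=-\phi(s)$ and $\phi(s^2)=\phi(s)$.

We claim that $\sigma$ can be chosen so that $\phi$ is bent on $T=\ker\Tr$, meaning that all Fourier coefficients of $\phi|_T$ are $\pm\sqrt u$. If $r=3$, the three nonzero elements of $T$ are conjugate, and we take $\sigma=-\phi(\alpha)$. If $r=5$, they form three conjugacy classes, represented by $\alpha,\alpha^7,\alpha^{15}$. From
\[1+\alpha=\alpha^{18},\qquad1+\alpha^7=\alpha^{22},\qquad1+\alpha^{15}=\alpha^{24},\]
the values of $\phi$ on these classes are $(\frac{17}{31})=-1$, $(\frac{15}{31})=-1$ and $(\frac9{31})=1$. We take $\sigma=1$. Since $1+X+\dotsb+X^4$ is irreducible over $\FF_2$, four conjugates of $\alpha^{15}$ form a basis of $T$, and the fifth is their sum. In these coordinates $\phi=1$ exactly at the vectors of weight $0$, $1$ or $4$. These are the zeros of the nondegenerate form $\sum_{i<j}x_ix_j$ on $\FF_2^4$, which proves the claim.

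As $F=T\cup(1+T)$, it follows that $\hat\phi(b)=0$ if $\Tr b=0$, while $\hat\phi(b)=2\sqrt u\,c(b)$ with $c(b)=\pm1$ if $\Tr b=1$. Fourier inversion gives
\[\sum_{\Tr b=1}c(b)(-1)^{\Tr(bs)}=\sqrt u\,\phi(s).\]
Let $R=\{c(ab)P(a,b):(a,b)\in D\}$, and let $W$ be the sum of the matrices in $R$. The diagonal of $W$ is zero, and for $a\ne0$ its entry at $(t+a,t)$ is $\sqrt u\,\phi(t/a)$. Thus $W/\sqrt u$ has the entry $\psi(t'/t)$ at $(t',t)$ when $tt'\ne0$, and is bordered by a column of entries $\sigma$ and a row of entries $-\sigma$. This is Paley's skew conference matrix of order $p+1$ \cite{Paley}, so
\[WW^{\mathsf T}=upI=(2u^2-u)I.\]
Let $n_g$ be the coefficient of $g$ in $RR^{(-1)}$. For $g\notin N$, the last equation and the linear independence of the $P(a,b)$ give $n_g=n_{-g}$, while $n_g+n_{-g}=u^2-u$ because $D$ is a difference set. Since $R$ meets each coset of $N$ at most once, \eqref{rds} follows.
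\end{proof}

\end{document}
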